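\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{\emph{#1:}}}{\qed\par\medskip}

\title{\bf On Domar's theorem for groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A weight $\omega$ on a locally compact group $G$ satisfies the Beurling--Domar condition if $\sum n^{-2}\log\omega(g^n)<\infty$ for all $g\in G$. For abelian $G$, Domar proved that this is equivalent to the regularity of $L^1(G,\omega)$. We show that on every group of polynomial growth the same condition implies $^*$-regularity and the Wiener property, and that it is equivalent to $^*$-regularity on all closed subgroups. This removes a factor $\log\log n$ from the sufficient condition previously known. For the $^*$-regularity of $L^1(G,\omega)$ alone the condition is not necessary, and we determine the exact condition for finitely generated nilpotent groups. We also prove that every locally compact group of subexponential growth has the Wiener property.
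\end{abstract}

\section*{Introduction}

A weighted group algebra $L^1(G,\omega)$ is called \emph{$^*$-regular} if each closed ideal of $C^*(G)$ is the closure of its intersection with $L^1(G,\omega)$. For abelian groups this amounts to the existence of Fourier transforms with arbitrarily small support. Domar \cite{domar}, extending work of Beurling on the real line, showed that such transforms exist exactly when
\begin{align}
\label{BD}
\sum_{n\geq 1}\frac{\log\omega(g^n)}{n^2}<\infty\qquad\text{for every } g\in G\,. \tag{BD}
\end{align}
Wiener's Tauberian theorem then holds in $L^1(G,\omega)$ as well.

The non-abelian theory has been developed mainly for groups of polynomial growth, where Dixmier's functional calculus \cite{dixmier} is available. Without a weight, $^*$-regularity was established by Boidol, Leptin, Sch\"urmann and Vahle \cite{blsv}. For compactly generated groups the Wiener property follows from work of Ludwig \cite{ludwig} and Losert \cite{losert}. Fendler, Gr\"ochenig, Leinert, Ludwig and Molitor-Braun \cite{fgllm} extended the calculus and the Wiener property to weights bounded by $\exp(C|g|^\alpha)$, where $|g|$ is a word length and $\alpha<1$.

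The strongest result known to us is due to Dziuba\'nski, Ludwig and Molitor-Braun \cite{dlm} (see also \cite{kmb}). They obtain both properties, for a group of polynomial growth generated by a compact neighbourhood $U$ of the identity, under the hypothesis
\begin{align}
\label{dlm condition}
\sum_{n\geq 3}\frac{\log\log n}{n^2}\,\log\sup_{g\in U^n}\omega(g)<\infty\,.
\end{align}
This differs from \eqref{BD} in two ways: it has an additional unbounded factor, and it concerns whole balls instead of cyclic subgroups. For symmetry, in contrast, the abelian criterion $\omega(g^n)^{1/n}\to1$ is known to remain necessary and sufficient on these groups, by a theorem of Fendler, Gr\"ochenig and Leinert \cite{fgl}. To our knowledge, neither half of Domar's theorem has been decided in the same generality.

In this article we decide both. Condition \eqref{BD} is sufficient for $^*$-regularity and for the Wiener property on every locally compact group of polynomial growth, and it characterizes the weights which give a $^*$-regular algebra on every closed subgroup. It is not necessary for the $^*$-regularity of $L^1(G,\omega)$ itself, even on the discrete Heisenberg group. For finitely generated nilpotent groups we find the condition that is necessary and sufficient: in \eqref{BD} one must replace $\omega(g^n)$ by the infimum of $\omega$ over the coset $g^n[g,G]$. For other groups of polynomial growth we do not obtain such an exact criterion.

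Our proof of the Wiener property makes no use of symmetry. For this reason it also applies to $L^1(G)$ for every locally compact group $G$ of subexponential growth. We refer to \cite{cw} for recent results on which groups have this property.

Section \ref{prelim} collects the facts on Banach algebras that we need and shows that \eqref{BD} holds uniformly on balls. The two main theorems are proven in Section \ref{main}. Section \ref{applications} treats radial weights, the Heisenberg group and groups of subexponential growth, and ends with some questions.

\section{Preliminaries}
\label{prelim}

We write $\mu$ for a Haar measure on $G$, $\|\cdot\|_*$ for the norm of $C^*(G)$, and $R(a)$ for the spectral radius of an element $a$ of a Banach algebra. Ideals are two-sided and representations are unitary, unless we say otherwise. The letter $U$ always denotes a compact symmetric neighbourhood of the identity $e$.

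The group $G$ has \emph{polynomial growth} if $\mu(U^n)$ is bounded by a polynomial in $n$ for each $U$, and \emph{subexponential growth} if $\mu(U^n)^{1/n}\to1$ for each $U$. Both properties imply unimodularity and pass to closed subgroups \cite{guiv}.

\subsection{Weighted group algebras}

A \emph{weight} on $G$ is a Borel function $\omega:G\to[1,\infty)$ which is bounded on compact sets and satisfies $\omega(gh)\leq\omega(g)\omega(h)$ and $\omega(g^{-1})=\omega(g)$. The norm $\|f\|_\omega:=\int|f|\omega\,d\mu$ defines the Banach $^*$-algebra $L^1(G,\omega)$. It contains $C_c(G)$ as a dense subalgebra, and its enveloping $C^*$-algebra is $C^*(G)$. The selfadjoint non-negative functions in $C_c(G)$ with integral $1$ form a bounded approximate identity as their supports shrink to $e$.

\begin{df}
The algebra $A=L^1(G,\omega)$ is \emph{$^*$-regular} if $J\cap A$ is dense in $J$ for every closed ideal $J$ of $C^*(G)$. It has the \emph{Wiener property} if every proper closed ideal of $A$ is annihilated by an irreducible representation of $G$.
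\end{df}

Other equivalent definitions of $^*$-regularity can be found in \cite{blsv,barnes}. A closed ideal of a $C^*$-algebra is an intersection of primitive ideals. Hence $A$ is $^*$-regular if and only if
\begin{align}
\label{regularity test}
\rho(J)\neq0\quad\Longrightarrow\quad\rho(J\cap A)\neq0
\end{align}
for every closed ideal $J$ and every irreducible representation $\rho$. For the same reason, the Wiener property says that $A$ is the only closed ideal of $A$ which is dense in $C^*(G)$.

We need Domar's theorem only for the integers. Given a weight $w$ on $\Z$, let $A_w$ be the algebra of functions $\varphi(t)=\sum_k c_ke^{ikt}$ on $\R/2\pi\Z$ with $\sum_k|c_k|w(k)<\infty$.

\begin{thm}[Domar \cite{domar}]
\label{domar theorem}
The following are equivalent:
\begin{itemize}
\item[i)] $\sum_{k\geq1}k^{-2}\log w(k)<\infty$.
\item[ii)] Every neighbourhood of $0$ supports a nonzero function in $A_w$.
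\item[iii)] Given two disjoint closed subsets of $\R/2\pi\Z$, some function in $A_w$ equals $0$ on the first and $1$ on the second.
\end{itemize}
\end{thm}

We will also use the three circles inequality for the spectral radius.

\begin{thm}[Ransford \cite{ransford}]
\label{three circles}
If $p$ is a polynomial with coefficients in a Banach algebra and $r>0$, then
\begin{align*}
R(p(1))^2\leq\sup_{|z|=r}R(p(z))\;\sup_{|z|=1/r}R(p(z))\,.
\end{align*}
\end{thm}

\subsection{Growth of weights}

For $n\geq1$ let $s_U(n):=\sup_{g\in U^n}\omega(g)$, and let $s_U(0):=1$. This sequence is non-decreasing and submultiplicative. We call a non-negative sequence $(a_n)$ \emph{small} if $\sum_{n\geq1}a_n/n^2<\infty$.

\begin{thm}
\label{uniform}
Let $G$ be a locally compact group of polynomial growth and $\omega$ a weight satisfying \eqref{BD}. Then $\log s_U(n)$ is small for every $U$.
\end{thm}

The analogous statement for the condition $\omega(g^n)^{1/n}\to1$ is proven in \cite{fgl}. As in that paper, the proof depends on the structure theory of these groups, which we use in the following form.

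\begin{thm}[Losert \cite{losert}, Breuillard \cite{breuillard}]
\label{structure}
Let $G$ be a compactly generated group of polynomial growth. There are a closed cocompact subgroup $H$ of $G$, a connected and simply connected nilpotent Lie group $N$, a compact abelian group $K$ of automorphisms of $N$, and a continuous proper homomorphism $\theta:H\to N\rtimes K$ with cocompact image.
\end{thm}

Indeed, \cite[Theorem 1.2]{breuillard} gives such a homomorphism into a simply connected solvable Lie group of polynomial growth. That group is closed and cocompact in $N\rtimes K$, where $N$ is its nilshadow and $K$ is a torus \cite[Section 3]{breuillard}.

We first treat a single cyclic subgroup.

\begin{lemma}
\label{cyclic}
If $a_n:=\log\omega(g^n)$ is small, then so is $a_n^*:=\max_{|m|\leq n}a_m$.
\end{lemma}

\begin{pf}
For $0\leq m\leq n$ we average the inequality $a_m\leq a_j+a_{j+m}$ over $n<j\leq2n$. Since $a_{-m}=a_m$, this gives $a_n^*\leq\frac2n\sum_{n<j\leq3n}a_j$. Therefore
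\begin{align*}
\sum_{n\geq1}\frac{a_n^*}{n^2}\leq2\sum_{j\geq1}a_j\sum_{n\geq j/3}\frac1{n^3}\,,
\end{align*}
and the inner sum is $O(j^{-2})$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{uniform}]
We may assume that $U$ generates $G$. Take $H$, $N$, $K$ and $\theta$ as in Theorem \ref{structure}, and write $\theta(h)=(x(h),k(h))$. After shrinking $K$ we may assume that $k(H)$ is dense in $K$.

The group $H$ is generated by a compact symmetric neighbourhood $V$ of its identity, and both $\theta$ and the inclusion $H\subseteq G$ are quasi-isometries (see \cite[Chapter 4]{ch}). In particular $U^n\subseteq V^{cn}Q$ for some integer $c$ and some compact set $Q$. It is thus enough to show that $\sigma(n):=\log s_V(n)$ is small.

We identify $N$ with its Lie algebra and write $N=\m_1\oplus\dots\oplus\m_d$, where $\m_j$ is a $K$-invariant complement of the $(j+1)$-th term of the lower central series in the $j$-th term. Fix a $K$-invariant Euclidean norm and put
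\begin{align*}
\delta_t(x):=\sum_jt^jx_j\,,\qquad|x|:=\max_j\|x_j\|^{1/j}\,.
\end{align*}
The dilations $\delta_t$, $t>0$, commute with $K$, and $|\delta_tx|=t|x|$. We recall two standard facts (see \cite{guiv} and \cite[Section 2]{breuillard}). First, the limit
\begin{align}
\label{graded law}
y\star y':=\lim_{t\to\infty}\delta_{1/t}\big(\delta_t(y)\,\delta_t(y')\big)
\end{align}
exists uniformly on compact sets. It is the group law of the associated graded Lie algebra, which is generated by $\m_1$. Second, $|\cdot|$ is comparable to a word length on $N$ at large scales. Hence the word length $|h|_V$ on $H$ satisfies
\begin{align}
\label{lengths}
C^{-1}|x(h)|-C\leq|h|_V\leq C|x(h)|+C
\end{align}
for some constant $C\geq1$.

Let $\Sigma$ be the set of all $y\in N$ for which there is a sequence $(g_n)$ in $H$ such that
\begin{align}
\label{def Sigma}
\delta_{1/n}(x(g_n))\to y\,,\qquad k(g_n)\to1\,,\qquad\log\omega(g_n)\text{ is small}\,.
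\end{align}
By \eqref{graded law}, $\Sigma$ is closed under $\star$. We will show that $\Sigma=N$.

Let $h\in H$, with $\theta(h)=(x,k)$, and let $v(h)$ be the orthogonal projection of $x_1\in\m_1$ onto the fixed space of $k$. We claim that $\R v(h)\subseteq\Sigma$. If $y\in\m_j$, replacing $x$ by $y^{-1}x\,k(y)$ leaves $x_1,\dots,x_{j-1}$ unchanged and adds $(k-1)y$ to $x_j$. Now $\m_j$ is the direct sum of the kernel and the image of $k-1$. Treating $j=1,\dots,d$ in turn, we find $y\in N$ such that $u:=y^{-1}x\,k(y)$ is fixed by $k$. Then $u_1=v(h)$ and
\begin{align*}
x(h^m)=y\,u^m\,k^m(y)^{-1}\qquad(m\in\Z)\,.
\end{align*}
Since $u^m=mu$, it follows from \eqref{graded law} that $\delta_{1/n}(x(h^{\lfloor tn\rfloor}))\to tv(h)$ for each $t\in\R$.

The sets $k(V^m)$ increase to a dense subset of the compact group $K$. So there are $b_n\in V^{\lfloor\sqrt n\rfloor}$ such that $g_n:=h^{\lfloor tn\rfloor}b_n$ satisfies $k(g_n)\to1$. By \eqref{lengths} we have $|x(b_n)|=O(\sqrt n)$, so that $\delta_{1/n}(x(g_n))$ still converges to $tv(h)$. Finally,
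\begin{align*}
\log\omega(g_n)\leq(|t|+2)\max_{|m|\leq n}\log\omega(h^m)+\sqrt n\,\sigma(1)\,,
\end{align*}
which is small by Lemma \ref{cyclic}. This proves the claim.

We claim next that the span $W$ of the vectors $v(h)$ is all of $\m_1$. The group $H$ acts on $\m_1\cong N/[N,N]$ by the isometries $h\cdot\xi=k(h)\xi+x(h)_1$, and the translates of some compact set cover $\m_1$. For every $\xi$ we have $v(h)=\lim_n\frac1n\,h^n\cdot\xi$. Hence $v(ghg^{-1})=k(g)v(h)$, so the action descends to $\m_1/W$. There every $h$ has a fixed point, because $x(h)_1-v(h)$ lies in the image of $k(h)-1$.

As $K$ is abelian, commutators act on $\m_1/W$ by translations, and these are trivial since they have fixed points. Thus $H$ acts through an abelian group. Let $E$ be a minimal nonempty invariant affine subspace of $\m_1/W$. Each $h$ fixes a point of $E$, namely the orthogonal projection of any of its fixed points. By commutativity, the set of its fixed points in $E$ is invariant, so it equals $E$. Hence $H$ has a common fixed point. Since the translates of a compact set cover $\m_1/W$, this space is bounded, and so $W=\m_1$.

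The two claims show that $\Sigma$ contains one-parameter subgroups of $(N,\star)$ whose directions generate its Lie algebra. These subgroups generate $(N,\star)$, and therefore $\Sigma=N$.

By \eqref{lengths}, there is a compact set $\Omega$ containing $\delta_{1/n}(x(h))$ for all $n\geq1$ and $h\in V^n$. Put $\varepsilon:=1/(16C)$ and cover $\Omega$ by finitely many sets $\{y:|(-y^{(i)})\star y|<\varepsilon\}$. For each $y^{(i)}$ choose a sequence $(g_{i,n})_n$ as in \eqref{def Sigma}. The convergence in \eqref{graded law} is uniform on compact sets. So, for all large $n$ and every $h\in V^n$, there is an $i$ with
\begin{align*}
|x(g_{i,n}^{-1}h)|=|x(g_{i,n})^{-1}x(h)|\leq2\varepsilon n\,.
\end{align*}
Then $|g_{i,n}^{-1}h|_V\leq n/8+C\leq n/4$ for large $n$. We conclude that there is a small sequence $(a_n)$, equal to $\sum_i\log\omega(g_{i,n})$ for large $n$, such that
\begin{align*}
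\sigma(n)\leq a_n+\sigma(\lfloor n/4\rfloor)\qquad(n\geq1)\,.
\end{align*}
Since $\sigma(0)=0$, summation gives
\begin{align*}
\sum_{n=1}^M\frac{\sigma(n)}{n^2}\leq\sum_{n\geq1}\frac{a_n}{n^2}+\frac14\sum_{m=1}^M\frac{\sigma(m)}{m^2}
\end{align*}
for every $M$. Hence $\sigma$ is small.
\end{pf}

\section{Main Results}
\label{main}

Our first theorem extends Domar's to all groups of polynomial growth.

\begin{thm}
\label{main theorem}
Let $G$ be a locally compact group of polynomial growth and $\omega$ a weight on $G$. The following are equivalent:
\begin{itemize}
\item[i)] $\omega$ satisfies \eqref{BD}.
\item[ii)] $L^1(H,\omega)$ is $^*$-regular for every closed subgroup $H$ of $G$.
\end{itemize}
When these conditions hold, all the algebras $L^1(H,\omega)$ have the Wiener property.
\end{thm}

The second theorem concerns the $^*$-regularity of a single algebra. If $L$ is a normal subgroup of a discrete group $G$, then $\omega_L(g):=\inf_{x\in L}\omega(gx)$ defines a weight on $G/L$, and summation over cosets maps $\ell^1(G,\omega)$ onto $\ell^1(G/L,\omega_L)$. We denote by $[g,G]$ the subgroup generated by the commutators $[g,x]=g^{-1}x^{-1}gx$. It is the smallest normal subgroup modulo which $g$ is central.

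\begin{thm}
\label{nilpotent theorem}
Let $G$ be a finitely generated nilpotent group and $\omega$ a weight on $G$. Then $\ell^1(G,\omega)$ is $^*$-regular if and only if
\begin{align}
\label{relative BD}
\sum_{n\geq1}\frac{\log\omega_{[g,G]}(g^n)}{n^2}<\infty\qquad\text{for every } g\in G\,.
\end{align}
\end{thm}

We begin with the functional calculus. The argument is Dixmier's \cite{dixmier}, with the exponential series cut at an index that is linear in $t$. Exponentials are taken in the unitization.

\begin{lemma}
\label{calculus}
Let $G$ have polynomial growth, let $\omega$ satisfy \eqref{BD}, and fix $U$ and $M>0$. There is a weight $w$ on $\Z$, satisfying \eqref{BD}, with the following properties. For every selfadjoint $f\in C_c(G)$ supported in $U$ with $\|f\|_\omega\leq M$:
\begin{itemize}
\item[i)] $\|e^{ikf}*h\|_\omega\leq w(k)\big(\|h\|_2+\|h\|_\omega\big)$ for all $k\in\Z$ and all $h\in C_c(G)$ supported in $U$.
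\item[ii)] If $\varphi(t)=\sum_kc_ke^{ikt}$ is in $A_w$, then $\sum_kc_k(e^{ikf}-1)$ converges absolutely in $L^1(G,\omega)$. Its sum is the element $\varphi(f)-\varphi(0)$ of $C^*(G)$.
\end{itemize}
\end{lemma}

\begin{pf}
Fix an integer $r\geq3M$. Let $t\in\R$ with $|t|\leq|k|$ and put $n:=r|k|$. Convolution by $e^{itf}$ is unitary on $L^2(G)$, so the Cauchy--Schwarz inequality gives
\begin{align*}
\int_{U^{n+1}}|e^{itf}*h|\,\omega\,d\mu\leq s_U(n+1)\,\mu(U^{n+1})^{1/2}\,\|h\|_2\,.
\end{align*}
The function $f^{j}*h$ is supported in $U^{j+1}$. Hence only the terms with $j>n$ in the exponential series contribute outside $U^{n+1}$, and
\begin{align*}
\int_{G\setminus U^{n+1}}|e^{itf}*h|\,\omega\,d\mu\leq\sum_{j>n}\frac{(M|k|)^j}{j!}\,\|h\|_\omega\leq3^{-n}e^{3M|k|}\,\|h\|_\omega\leq\|h\|_\omega\,.
\end{align*}
We have $s_U(n+1)\leq s_U(1)s_U(|k|)^r$. By polynomial growth, there are therefore constants $C,d\geq1$, depending only on $\omega$, $U$ and $M$, such that
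\begin{align*}
\|e^{itf}*h\|_\omega\leq C(1+|k|)^d\,s_U(|k|)^r\big(\|h\|_2+\|h\|_\omega\big)\,.
\end{align*}
Let $w(k):=C(1+|k|)^{d+1}s_U(|k|)^r$. This is a weight on $\Z$, and it satisfies \eqref{BD} by Theorem \ref{uniform}. Statement $i)$ is now clear. The identity $e^{ikf}-1=i\int_0^ke^{itf}*f\,dt$ gives
\begin{align*}
\|e^{ikf}-1\|_\omega\leq w(k)\big(\|f\|_2+\|f\|_\omega\big)\,,
\end{align*}
and $ii)$ follows.
\end{pf}

We prove the Wiener property in a form that does not require polynomial growth of the whole group. The proof combines Hulanicki's estimate for spectral radii \cite{hul}, the argument used by Aupetit \cite{aupetit} and Ransford \cite{ransford} for the uniqueness of norm theorem, and the approximate identities of \cite{dixmier,dlm}.

\begin{prop}
\label{wiener}
Let $G$ have subexponential growth and let $\omega$ be a weight with $s_U(n)^{1/n}\to1$ for every $U$. Suppose that $G$ has an open subgroup $G_1$ of polynomial growth on which $\omega$ satisfies \eqref{BD}. Then $L^1(G,\omega)$ has the Wiener property.
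\end{prop}

\begin{pf}
Let $A:=L^1(G,\omega)$, let $I$ be a closed ideal of $A$ which is dense in $C^*(G)$, and let $q:A\to A/I$ be the quotient map. We have to show that $I=A$.

If $h\in C_c(G)$ is supported in $U$, then
\begin{align*}
\|h^n\|_\omega\leq s_U(n)\,\mu(U^n)^{1/2}\,\|h^n\|_2\leq s_U(n)\,\mu(U^n)^{1/2}\,\|h\|_*^{n-1}\|h\|_2\,.
\end{align*}
Taking $n$-th roots we obtain
\begin{align}
\label{radius bound}
R(q(h))\leq R(h)\leq\|h\|_*\,.
\end{align}

We claim that $R(q(f))=0$ for all $f\in C_c(G)$. Let $\varepsilon>0$. Approximating $f$ in $C^*(G)$ by an element of $I$, and that element in $A$ by an element of $C_c(G)$, we find $h\in C_c(G)$ with $\|f-h\|_*<\varepsilon$ and $\|q(h)\|<\varepsilon$. Consider $p(z):=q(f-h+zh)$, so that $p(1)=q(f)$. We bound $R(p(z))$ by the norm when $|z|=r$, and by \eqref{radius bound} when $|z|=1/r$. Theorem \ref{three circles} then gives
\begin{align*}
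R(q(f))^2\leq\big(\|f\|_\omega+(r+1)\varepsilon\big)\Big(\varepsilon+\frac{\|f\|_*+\varepsilon}r\Big)\,.
\end{align*}
The claim follows by letting first $\varepsilon\to0$ and then $r\to\infty$.

Now fix $h\in C_c(G_1)$ and choose $U\subseteq G_1$ containing its support. Let $(f_\alpha)$ be an approximate identity of selfadjoint non-negative continuous functions with integral $1$ and support in $U$. Take $w$ from Lemma \ref{calculus}, applied to $G_1$ with $M=s_U(1)$. By Theorem \ref{domar theorem} there are $\varphi,\psi\in A_w$ such that $\varphi$ vanishes near $0$, $\varphi(1)=1$, $\psi(0)=0$ and $\psi\varphi=\varphi$.

The element $q(\psi(f_\alpha))$ is a limit of polynomials without constant term in $q(f_\alpha)$, so its spectral radius is $0$. Since $\varphi(f_\alpha)=\psi(f_\alpha)^n*\varphi(f_\alpha)$ for all $n$, it follows that $\varphi(f_\alpha)\in I$. Write $\varphi(t)=\sum_kc_ke^{ikt}$. For each $k$ we have $e^{ikf_\alpha}*h\to e^{ik}h$, and Lemma \ref{calculus} $i)$ gives a bound independent of $\alpha$. Hence
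\begin{align*}
\varphi(f_\alpha)*h=\sum_kc_k\,e^{ikf_\alpha}*h\longrightarrow\sum_kc_ke^{ik}h=h\,.
\end{align*}
Thus $C_c(G_1)\subseteq I$. In particular $I$ contains an approximate identity of $A$, and so $I=A$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main theorem}]
Assume $i)$. The hypotheses pass to closed subgroups, so it is enough to consider $H=G$.

We verify \eqref{regularity test} by the argument of \cite{blsv}. If $\rho(J)\neq0$, choose a positive $b\in J$ with $\|\rho(b)\|=1$ and a selfadjoint $f\in C_c(G)$ with $\|f-b\|_*<1/4$. The spectrum of $f$ in $C^*(G)/J$ lies in $[-1/4,1/4]$, while the spectrum of $\rho(f)$ contains a point $t\in[3/4,5/4]$. Take $w$ from Lemma \ref{calculus}, and $\varphi\in A_w$ vanishing on $[-1/4,1/4]$ with $\varphi(t)=1$. Then $\varphi(f)\in J\cap L^1(G,\omega)$ and $\rho(\varphi(f))\neq0$. Hence $L^1(G,\omega)$ is $^*$-regular.

The sequence $\log s_U(n)$ is subadditive, so $\frac1n\log s_U(n)$ converges. Its limit is $0$ by Theorem \ref{uniform}. The Wiener property therefore follows from Proposition \ref{wiener} with $G_1=G$.

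Assume now $ii)$ and let $g\in G$. By Weil's lemma, $\langle g\rangle$ is either relatively compact or a closed discrete copy of $\Z$. In the first case $\omega(g^n)$ is bounded. In the second case $\ell^1(\langle g\rangle,\omega)$ meets every nonzero closed ideal of $C^*(\Z)$ non-trivially, and Theorem \ref{domar theorem} shows that $\log\omega(g^n)$ is small.
\end{pf}

We turn to Theorem \ref{nilpotent theorem}. Let $G$ be a finitely generated nilpotent group with centre $Z$. Recall that all subgroups of $G$ are finitely generated and that its torsion elements form a finite normal subgroup $T$. Let
\begin{align*}
T=F_0\subseteq F_1\subseteq F_2\subseteq\dots
\end{align*}
be the preimage of the upper central series of $G/T$, and put $F:=F_1$. The quotients $F_k/F_{k-1}$ are torsion-free, since $G/T$ is.

The conjugacy class of any $g\in F$ is contained in $gT$, and hence is finite. Some power $y=g^m$, $m\geq1$, centralizes $T$. Every conjugate of $y$ has the form $yt$ with $t\in T$, so $y^{|T|}$ is central. Thus $F/Z$ is a finitely generated nilpotent torsion group, and so it is finite.

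The next lemma is a version, for sequences, of the vanishing theorems for characters of nilpotent groups of Howe \cite{howe} and of Carey and Moran \cite{cm}. It is proven by the same method.

\begin{lemma}
\label{traces}
Let $\rho_n$ be irreducible representations of $G$ such that, for each $z\in Z\setminus\{e\}$, we have $\rho_n(z)\neq1$ for all large $n$. Let $\tau_n$ be tracial states of $C^*(G)$ vanishing on $\ker\rho_n$, and suppose that $\tau_n\to\tau$ pointwise. Then $\tau(g)=0$ for all $g\in G\setminus F$.
\end{lemma}

\begin{pf}
Let $g\in F_k\setminus F_{k-1}$ with $k\geq2$. We use induction on $k$. Choose $x\in G$ with $[g,x]\notin F_{k-2}$ and put $g_j:=x^{-j}gx^j$. The element $[g,x]\in F_{k-1}$ is central and of infinite order modulo $F_{k-2}$. Hence $g_j\equiv g[g,x]^j$ modulo $F_{k-2}$, and
\begin{align*}
g_i^{-1}g_j\in F_{k-1}\setminus F_{k-2}\qquad(i\neq j)\,.
\end{align*}

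Suppose that $k=2$. Since $F/Z$ is finite, we have $g_j=g_iz$ for some $i\neq j$ and some $z\in Z\setminus\{e\}$. The operator $\rho_n(z)$ is a scalar, so
\begin{align*}
\tau_n(g)=\tau_n(g_iz)=\rho_n(z)\tau_n(g)\,.
\end{align*}
Thus $\tau_n(g)=0$ for large $n$.

Suppose that $k\geq3$. By the induction hypothesis the $g_j$ define an orthonormal sequence in the GNS space of $\tau$. All of them have the same inner product $\tau(g)$ with the cyclic vector, and Bessel's inequality gives $\tau(g)=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{nilpotent theorem}]
Suppose first that $\ell^1(G,\omega)$ is $^*$-regular. Taking preimages of ideals, we see that every $\ell^1(G/L,\omega_L)$ is $^*$-regular. After passing to $G/[g,G]$, it is thus enough to prove that $\log\omega(g^n)$ is small when $g$ is central. We may assume that $g$ has infinite order.

Let $W$ be a neighbourhood of the trivial character of $\langle g\rangle$. Let $J$ be the common kernel in $C^*(G)$ of the representations induced from the characters $\chi\notin W$. Since $g$ is central, $J$ contains every element of $C^*(\langle g\rangle)$ whose transform is supported in $W$, so $J\neq0$. Hence there is a nonzero $f\in J\cap\ell^1(G,\omega)$, and after a translation we may assume that $f(e)\neq0$. The extension of $\chi$ by zero is a matrix coefficient of the induced representation. Therefore $\sum_nf(g^n)\chi(g^n)=0$ for all $\chi\notin W$, and Theorem \ref{domar theorem} shows that $\log\omega(g^n)$ is small.

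Conversely, suppose that \eqref{relative BD} holds and that $A:=\ell^1(G,\omega)$ is not $^*$-regular. Condition \eqref{relative BD} passes to quotients, and $G$ satisfies the ascending chain condition on subgroups. We may therefore assume that $\ell^1(G/L,\omega_L)$ is $^*$-regular for every non-trivial normal subgroup $L$. Choose a closed ideal $J$ and an irreducible representation $\rho_0$ with $\rho_0(J)\neq0$ and $\rho_0(J\cap A)=0$. Let $\mathcal C$ be the set of classes of irreducible representations that annihilate $J$.

We call $\mathcal E\subseteq\mathcal C$ \emph{removable} if some $f\in A$ satisfies $\rho_0(f)\neq0$ and $\rho(f)=0$ for all $\rho\in\mathcal E$. The set $\mathcal C$ is not removable, since such an $f$ would lie in $J$. A union of two removable sets is removable: if $\rho_0(f_1)$ and $\rho_0(f_2)$ are nonzero, then by irreducibility so is $\rho_0(f_1*\delta_x*f_2)$ for some $x\in G$. We now exhibit two countable families of removable sets.

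First, for $z\in Z\setminus\{e\}$, the set
\begin{align*}
\{\rho\in\mathcal C:\rho(z)=1\}
\end{align*}
is removable. If $\rho_0(z)\neq1$ we take $f=\delta_z-\delta_e$. Otherwise $\rho_0$ is a representation of $G/\langle z\rangle$ which does not annihilate the image of $J$. We then apply \eqref{regularity test} in this proper quotient, and lift the resulting function to $A$.

Second, for $g\in F$ let $c_g$ be the uniform probability measure on the conjugacy class of $g$. It is central, so it acts as a scalar in each irreducible representation. We claim that, for $m\geq1$, the set
\begin{align*}
\{\rho\in\mathcal C:|\rho(c_g)-\rho_0(c_g)|\geq1/m\}
\end{align*}
is removable. By \eqref{relative BD}, the weight $\omega$ satisfies \eqref{BD} on $Z$. It then satisfies \eqref{BD} on $F$, because $F/Z$ is finite. We apply Lemma \ref{calculus} in the group $F$ to
\begin{align*}
a:=\big(c_g-\rho_0(c_g)\delta_e\big)^**\big(c_g-\rho_0(c_g)\delta_e\big)\,,
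\end{align*}
and choose $\varphi\in A_w$ with $\varphi(0)=1$ and $\varphi=0$ on $[m^{-2},4]$. The function $\varphi(a)\in\ell^1(F,\omega)$ has the required properties.

No finite union of these sets is equal to $\mathcal C$. Hence there is a sequence $(\rho_n)_{n\geq1}$ in $\mathcal C$ which eventually leaves each of them. It satisfies the hypothesis of Lemma \ref{traces}, and $\rho_n(c_g)\to\rho_0(c_g)$ for all $g\in F$.

Since $G$ is amenable, its action by conjugation fixes a state of $\rho_n(C^*(G))$. Thus for each $n\geq0$ there is a tracial state $\tau_n$ of $C^*(G)$ vanishing on $\ker\rho_n$. Passing to a subsequence, we may assume that $\tau_n\to\tau$, and then $\tau(J)=0$. For $g\in F$ we have $\tau_n(g)=\tau_n(c_g)=\rho_n(c_g)$, so $\tau(g)=\tau_0(g)$. Together with Lemma \ref{traces} this gives
\begin{align*}
\tau=\tau_0\circ E\,,
\end{align*}
where $E:C^*(G)\to C^*(F)$ is the canonical conditional expectation.

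Let $b\in J$ be positive. The group $G$ acts on $F$ through a finite group of automorphisms, because $F$ is generated by finitely many elements with finite conjugacy classes. The average of $E(b)$ over this finite group is central, so $\rho_0$ maps it to the scalar $\tau_0(E(b))=\tau(b)=0$. All terms of the average are positive, and hence $\rho_0(E(b))=0$.

Let $\lambda$ be the regular representation of $G/F$. For every vector $\xi$ we get
\begin{align*}
\big\langle(\rho_0\otimes\lambda)(b)\,\xi\otimes\delta_F\,,\,\xi\otimes\delta_F\big\rangle=\big\langle\rho_0(E(b))\xi\,,\,\xi\big\rangle=0\,.
\end{align*}
The translates of the vectors $\xi\otimes\delta_F$ span a dense subspace and $J$ is an ideal, so $\rho_0\otimes\lambda$ annihilates $J$. Since $G/F$ is amenable, $\rho_0$ is weakly contained in $\rho_0\otimes\lambda$. Therefore $\rho_0(J)=0$, which is a contradiction.
\end{pf}

\section{Applications}
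\label{applications}

We first compare our results with the known ones for weights that depend only on a word length. We then show that conditions \eqref{BD} and \eqref{relative BD} are different, and finally consider unweighted algebras.

\subsection{Radial weights}

Let $G$ be generated by $U$, with word length $|g|$. Each non-decreasing subadditive function $\psi:\{0,1,2,\dots\}\to[0,\infty)$ defines a weight $\omega(g):=e^{\psi(|g|)}$.

\begin{cor}
\label{radial}
If $G$ has polynomial growth and $\sum_{n\geq1}\psi(n)/n^2<\infty$, then $L^1(G,\omega)$ is $^*$-regular and has the Wiener property. If $G$ is an infinite finitely generated nilpotent group, the convergence of this series is also necessary for $^*$-regularity.
\end{cor}

\begin{pf}
For $g\neq e$ we have $\psi(|g^n|)\leq|g|\,\psi(n)$, so the first statement follows from Theorem \ref{main theorem}.

For the second, choose a homomorphism $\chi:G\to\Z$ and $g\in G$ with $\chi(g)=1$. Let $m:=\max_U|\chi|$. Every $x\in g^n[g,G]$ satisfies $n=\chi(x)\leq m|x|$, so that $\psi(n)\leq m\,\psi(|x|)$. Hence $\psi(n)\leq m\log\omega_{[g,G]}(g^n)$, and Theorem \ref{nilpotent theorem} applies.
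\end{pf}

\begin{ex}
The choices $\psi=0$ and $\psi(n)=Cn^\alpha$, with $0<\alpha<1$, give the cases studied in \cite{blsv,fgllm}. Consider now, for $\gamma\geq0$ and a sufficiently large $n_0$,
\begin{align*}
\psi(n):=\frac n{\log(n+n_0)\,\big(\log\log(n+n_0)\big)^\gamma}\,.
\end{align*}
On a non-compact group, condition \eqref{dlm condition} requires $\gamma>2$. Corollary \ref{radial} applies to all $\gamma>1$. On an infinite finitely generated nilpotent group it also shows that $^*$-regularity fails for $\gamma\leq1$.
\end{ex}

\subsection{The Heisenberg group}

Let $G$ be the set $\Z^3$ with the product
\begin{align*}
(a,b,c)(a',b',c'):=(a+a',b+b',c+c'+ab')\,.
\end{align*}
It is generated by $x:=(1,0,0)$ and $y:=(0,1,0)$, and its centre $Z$ consists of the elements $(0,0,c)$.

\begin{prop}
\label{heisenberg}
There is a weight $\omega$ on $G$ such that $\ell^1(G,\omega)$ is $^*$-regular and $\sum_{n\geq1}n^{-2}\log\omega(x^n)=\infty$.
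\end{prop}

\begin{pf}
Put $Q_j:=16^{j^2}$ for $j\geq0$. For $j\geq1$ let $\theta_j:=2\pi/Q_j$, and let $G$ act isometrically on $\ell^1(\Z)$ by
\begin{align*}
S_j(a,b,c)\,\delta_m:=\exp\big(i\,2^{-j}a+i\,\theta_j(c+am)\big)\,\delta_{m+b}\,.
\end{align*}
Let $\xi_j$ be the uniform probability measure on $\{1,\dots,4^j\}$, and define
\begin{align*}
\ell_j(g):=\frac{2^j}j\,\|S_j(g)\xi_j-\xi_j\|_1\,,\qquad\ell(g):=\sup_{j\geq1}\ell_j(g)\,.
\end{align*}
These functions are symmetric and subadditive. For $g=(a,b,c)$ put
\begin{align*}
\beta_j(g):=\big|\exp(i\,2^{-j}a+i\,\theta_jc)-1\big|\,.
\end{align*}
The phases $\theta_jam$ move $\xi_j$ by at most $\theta_j4^j|a|$, and the shift moves it by at most $2\cdot4^{-j}|b|$. Hence
\begin{align}
\label{error}
\Big|\,\|S_j(g)\xi_j-\xi_j\|_1-\beta_j(g)\Big|\leq2\pi\,4^{-j}\big(|a|+|b|\big)\,.
\end{align}
In particular $\ell(x)$ and $\ell(y)$ are finite, so $\omega:=e^\ell$ is a weight.

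Suppose that $2^{j-1}<n\leq2^j$ with $j\geq5$. Then $\beta_j(x^n)\geq2\sin(1/4)>0.49$, while the right hand side of \eqref{error} is less than $0.2$. Therefore
\begin{align*}
\ell(x^n)\geq\frac{2^j}{4j}\geq\frac n{4\lceil\log_2n\rceil}\,,
\end{align*}
and the series in the statement diverges.

We claim that for every $(a,b)$ with $n:=|a|+|b|\geq1$ there is a $c$ such that
\begin{align}
\label{cheap lift}
\ell(a,b,c)\leq2\pi\sqrt n+2\pi+1\,.
\end{align}
We take $c:=\sum_{j=1}^nd_jQ_{j-1}$, with digits $0\leq d_j<Q_j/Q_{j-1}$ chosen in turn. As $d_j$ varies, $\theta_jc$ runs around the circle in steps of length $2\pi Q_{j-1}/Q_j\leq2\pi\,2^{-j}$. The later digits do not change $\theta_jc$ modulo $2\pi$. We can thus arrange that $g:=(a,b,c)$ satisfies $\beta_j(g)\leq2\pi\,2^{-j}$ for all $j\leq n$. For $j>n$ we have $0\leq c<Q_{j-1}$, so $\beta_j(g)\leq2^{-j}(n+2\pi)$. In both cases
\begin{align*}
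\frac{2^j}j\,\beta_j(g)\leq2\pi+1\,.
\end{align*}
If $2^j>\sqrt n$, then \eqref{error} gives $\ell_j(g)\leq2\pi+1+2\pi\sqrt n$. If $2^j\leq\sqrt n$, we simply have $\ell_j(g)\leq2^{j+1}\leq2\sqrt n$. This proves \eqref{cheap lift}.

It remains to check \eqref{relative BD}. If $g$ is central, then $g^n$ has word length $O(\sqrt n)$, so $\ell(g^n)=O(\sqrt n)$. If $g$ is not central, then $[g,G]$ has finite index in $Z$, and \eqref{cheap lift} gives $\log\omega_{[g,G]}(g^n)=O(\sqrt n)$. By Theorem \ref{nilpotent theorem}, $\ell^1(G,\omega)$ is $^*$-regular.
\end{pf}

\begin{rem}
For this weight $\ell^1(\langle x\rangle,\omega)$ is not $^*$-regular. Thus the $^*$-regularity of a weighted algebra does not pass to subgroups, and condition $ii)$ of Theorem \ref{main theorem} cannot be restricted to $H=G$.
\end{rem}

\subsection{Groups of subexponential growth}

\begin{thm}
If $G$ is a locally compact group of subexponential growth, then $L^1(G)$ has the Wiener property.
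\end{thm}

\begin{pf}
The identity component $G_0$ has subexponential growth. A connected locally compact group has either polynomial or exponential growth, by results of Guivarc'h \cite{guiv} and Jenkins \cite{jenkins}. Hence $G_0$ has polynomial growth. By van Dantzig's theorem there is an open subgroup $G_1$ of $G$ with $G_1/G_0$ compact, and $G_1$ has polynomial growth as well \cite{guiv}. We can now apply Proposition \ref{wiener} with $\omega=1$.
\end{pf}

\subsection{Some questions}

\begin{itemize}
\item[1)] Let $G$ be finitely generated and let $H$ be a nilpotent subgroup of finite index. If $H$ satisfies \eqref{relative BD}, is $\ell^1(G,\omega)$ $^*$-regular?

Our proof does not apply directly, because the centre of $H$ need not act by scalars in an irreducible representation of $G$.

\item[2)] Which weights on a connected nilpotent Lie group give a $^*$-regular algebra?

Condition \eqref{BD} is sufficient by Theorem \ref{main theorem}. The proof of Theorem \ref{nilpotent theorem} relies on tracial states, which the infinite-dimensional irreducible representations of these groups do not provide.

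\item[3)] Is $L^1(G)$ $^*$-regular for every group of subexponential growth?

In this generality the estimate of Lemma \ref{calculus} still gives a subexponential bound for $\|e^{ikf}-1\|_1$, but this bound need not satisfy \eqref{BD}.
\end{itemize}

\end{document}
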